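# Single-Cell Temporal Stream Logic Synthesis Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal stream logic (TSL) specifies reactive systems that store data in cells and process it with uninterpreted functions and predicates. Its synthesis problem is undecidable in general, and the existing procedures are incomplete. In this paper, we show that TSL realizability modulo uninterpreted functions is decidable whenever at most one cell can influence a predicate. Temporal operators, inputs, arities, and the nesting of terms are unrestricted. The problem is Tower-complete. For a realizable formula, our algorithm computes a controller, although a finite-state controller need not exist. The result is tight: A second cell causes undecidability, and so does passing to the theory of equality or to Presburger arithmetic. The algorithm solves a new kind of parity game in which the environment labels an infinite tree on demand and is bound by its answers forever.

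## 1 Introduction

Reactive synthesis constructs a system from a temporal specification. For linear-time temporal logic (LTL), the problem is decidable [17], but all data must be encoded in finitely many bits. Temporal stream logic (TSL) [7] keeps the data abstract instead. A formula describes how *cells* are updated with function terms and how predicates over these cells direct the control flow. A controller has to be correct for every implementation of the functions and predicates. TSL has been used to synthesize a music player app [7] and an arcade game [8].

The difficulty of TSL is that a predicate must give the same answer whenever it is applied to the same term. Consider a player whose cell $x$ points into a playlist of unknown length. The updates $[\![x\leftarrowtail \mathit{next}(x)]\!]$ and $[\![x\leftarrowtail \mathit{first}()]\!]$ advance and rewind it. Once the player has found a playable track, it can rewind and be sure to find that track again, however far away it lies. No finite automaton can record all the answers by which the environment is bound.

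Synthesis procedures for TSL therefore work with incomplete LTL approximations [7, 14]. With two cells, realizability is undecidable [7]. Finkbeiner, Heim, and Passing [6] extended TSL with first-order theories and searched for tractable fragments. For formulas with a single cell, they showed that satisfiability modulo the theory $T_U$ of uninterpreted functions is semi-decidable. To our knowledge, it was open whether synthesis is decidable for any natural fragment in which a cell may recompute unboundedly many terms.

In this paper, we prove that it is decidable for the entire single-cell fragment. We count only *observable* cells, i.e., those whose content can reach a predicate. Together with the theories $T_E$ of equality and $T_{\mathbb N}$ of Presburger arithmetic studied in [6], we obtain the following classification of realizability.

| Observable cells | $T_U$ | $T_E$ | $T_{\mathbb N}$ |
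|---|---|---|---|
| one | **Tower-complete** | undecidable | undecidable |
| two or more | undecidable [7] | undecidable | undecidable |

Our main contribution is the decidable entry. We translate a formula into a *memo game*, a parity game whose positions contain the table of all answers given so far. We then show that the tables from which the environment wins form a computable regular tree language. The central idea is to let the system probe the environment in a fair order. If the environment survives this forever, then its behavior stabilizes at every node of the tree, and the stable behaviors form a finite certificate. The same probing strategy yields the controller.

We also show that single-cell TSL can express arbitrary alternations of set quantifiers. This gives the matching lower bound. It also gives a realizable formula without a finite-state controller, so no refinement of the LTL approximation can be complete for this fragment.

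## 2 Preliminaries

*Function terms* are built from variables and function symbols. A *predicate term* applies a predicate symbol to function terms. Predicate symbols do not occur inside function terms. Variables and constants have height $0$. The theory $T_U$ has no axioms, $T_E$ adds equality to it, and $T_{\mathbb N}$ is Presburger arithmetic over $0,1,+,=$.

Our games are played by the *system* and the *environment*. An infinite sequence of priorities is *even* or *odd* according to the largest priority that occurs infinitely often. The system wins the even ones. Finite parity games are determined and can be solved effectively, and every LTL formula has an equivalent deterministic parity automaton of elementary size [10].

The class Tower consists of the problems that are decidable in time bounded by a tower of exponentials whose height is elementary in the input. Hardness refers to elementary reductions [20].

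## 3 TSL Realizability modulo Theories

We first recall TSL and then state the main result.

### 3.1 Temporal Stream Logic

Fix finite sets of *inputs* and *cells*, which serve as the variables of terms. TSL formulas are given by

$$\varphi ::= \alpha \mid [\![c\leftarrowtail\tau]\!] \mid \neg\varphi \mid \varphi\wedge\varphi \mid \mathsf X\varphi \mid \varphi\,\mathsf U\,\varphi,$$

where $\alpha$ is a predicate term, $c$ is a cell, and $\tau$ is a function term. We use $\mathsf F$ and $\mathsf G$ as usual.

An execution consists of a model, initial values for the cells, a stream of input values, and one update for each cell in each step. The updates of a step determine the cell values of the next one. A predicate term holds in a step if it is true for the current values. An update holds if it is, syntactically, the one performed. The remaining operators are interpreted as in LTL.

### 3.2 Realizability

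**Definition 1 (TSL Realizability).** A *controller* for $\varphi$ receives, in every step, the truth values of the predicate terms of $\varphi$. Based on all values received so far, it chooses for every cell $c$ either an update of $c$ that occurs in $\varphi$ or the self-update $[\![c\leftarrowtail c]\!]$. It *realizes $\varphi$ in a theory $T$* if the resulting execution satisfies $\varphi$ for all models of $T$, all initial values, and all input streams.

Further predicate terms and updates can be offered to the controller by mentioning them in a tautology.

**Definition 2 (Single-Cell Formula).** A cell is *observable* if it occurs in a predicate term or in an update term of an observable cell. A formula is *single-cell* if it has at most one observable cell.

The other cells act as outputs, and there may be any number of them.

**Example 1.** The player from the introduction is specified by

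$$[\![x\leftarrowtail \mathit{first}()]\!]\wedge \mathsf X\Big(\mathsf G\big([\![x\leftarrowtail \mathit{first}()]\!]\vee[\![x\leftarrowtail \mathit{next}(x)]\!]\big)\wedge\big(\mathsf F p(x)\to \mathsf{GF}[\![x\leftarrowtail \mathit{first}()]\!]\wedge\mathsf{GF}p(x)\big)\Big),$$

where $p$ means "playable". The controller that rewinds when $p(x)$ holds, and advances otherwise, realizes this formula. The LTL approximation is unrealizable, since there the environment may report $p(x)$ exactly once.

**Theorem 1 (Single-Cell Synthesis).** *Realizability of single-cell TSL formulas in $T_U$ is decidable and Tower-complete. From a realizable formula, one can compute a program that implements a realizing controller.*

Section 4 establishes the algorithm and Section 5 the lower bound.

## 4 TSL modulo $T_U$ Realizability Checking

In this section, we introduce memo games, which capture single-cell TSL exactly. Afterwards, we present an algorithm that solves them.

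### 4.1 Memo Games

Let $\Gamma$ be a finite alphabet. A *table* is a partial function $K:\Gamma^*\rightharpoonup\{0,1\}$ with finite domain. We write $K\subseteq K'$ if $K'$ extends $K$.

**Definition 3 (Memo Game).** A *memo game* consists of $\Gamma$, a number $D\ge1$, a finite set $S$ of states with priorities, an initial state $s_{\mathit{in}}$, and one instruction for each state. A configuration $(s,v,K)$ consists of a state, a *pointer* $v\in\Gamma^*$, and a table. The instructions are:

- $\mathsf{choose}$: A designated player picks the next state from a given nonempty set.
- $\mathsf{push}(a,s')$: The pointer becomes $va$ and the state becomes $s'$.
- $\mathsf{reset}(s')$: The pointer becomes $\varepsilon$ and the state becomes $s'$.
- $\mathsf{read}(u,s_0,s_1)$, where $|u|\le D$: If $K(vu)$ is undefined, the environment defines it. The state then becomes $s_{K(vu)}$.

Plays start in $(s_{\mathit{in}},\varepsilon,\emptyset)$. The system wins if the sequence of priorities is even.

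Intuitively, the pointer encodes the term in the cell, and the table stores the predicate values revealed so far. Terms that contain an input value can be tracked in the finite control, since they cannot be rebuilt once they are discarded. The translation is given in Appendix A.

**Theorem 2 (TSL to Memo Game Translation).** *From a single-cell formula $\varphi$, one can compute in elementary time a memo game that the system wins if, and only if, $\varphi$ is realizable in $T_U$. A program for a winning strategy can be turned into a program for a realizing controller.*

### 4.2 An Algorithm for Solving Memo Games

Additional table entries only restrict the environment. Hence, if the system returns to the same state at the root, it is at least as well off as before. Our first use of this observation simplifies the winning condition. The system wins a play *strictly* if the play is even and has only finitely many resets. In the *strict game*, the environment wins all other plays.

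**Lemma 1.** *From a memo game $\mathcal G$, one can compute in elementary time a memo game $\mathcal G'$ such that a player who wins the strict game $\mathcal G'$ also wins $\mathcal G$. Programs for winning strategies of the system transfer effectively.*

For the remainder of this section, we consider a strict game. A *round* lasts from a configuration $(s,\varepsilon,K)$ up to and including the next reset. Its *outcome* is the pair of the resulting state and table. For a set $X$ of outcomes, let $\mathrm{Sec}(X)$ contain the pairs $(s,K)$ from which the environment can *secure* $X$: It can force the round to be either infinite and odd, or finite with an outcome in $X$.

We view tables as finite trees. Let $K|v$ be the subtable $u\mapsto K(vu)$. For $\beta\in\{0,1,\bot\}$, let $\beta(N_a)_{a\in\Gamma}$ be the table with root entry $\beta$ and subtables $N_a$, where $\bot$ means undefined. A set of tables is *regular* if it is a union of classes of a finite-index congruence for these operations. We represent it by the corresponding bottom-up tree automaton. A set is *hereditary* if it contains, with $K'$, every $K\subseteq K'$. Both notions apply to sets of outcomes state by state.

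**Lemma 2.** *If $X$ is regular, then $\mathrm{Sec}(X)$ is regular and computable in elementary time. From every pair outside $\mathrm{Sec}(X)$, the system has a computable strategy that forces the round to be infinite and even, or to end outside $X$. If $X$ is hereditary, then so is $\mathrm{Sec}(X)$.*

Both lemmas are proven in Appendix B. The real difficulty lies in infinitely many rounds. Intuitively, the environment may have to commit to a finite supply of unused subtrees, of a size that it chooses, and spend one of them in each round. It then survives any given number of rounds and still loses. Iterating $\mathrm{Sec}$ does not detect this after finitely many steps. We use the following acceleration.

**Definition 4 (Trap).** Let $R$ be a set of outcomes. An *$R$-trap* is a product $W\times\mathcal K$ of a set of states and a set of tables with

$$W\times\mathcal K\ \subseteq\ \mathrm{Sec}\big(R\cup(W\times\mathcal K)\big).$$

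The union of all $R$-traps is denoted by $R^+$.

**Lemma 3 (Trap Lemma).** *Let $R$ be regular and hereditary.*

1. *$R^+$ is regular and hereditary, and it is computable in elementary time.*
2. *If $R^+\subseteq R$, then one can compute a program for a strategy with which the system wins strictly from every $(s,\varepsilon,K)$ with $(s,K)\notin R$.*

The proof, given in Appendix C, is the core of the paper. We annotate the nodes of a table with *contracts* from a finite set. A contract lists the states in which a subtree must be ready to be entered again and again. Below the annotated part, the environment is free to improvise, provided that it can restore the annotation when the round ends. The existence of such an annotation is a regular property that guarantees a trap. Conversely, we extract an annotation from any infinite sequence of rounds against a fair probing strategy.

**Algorithm 1 (Single-Cell Realizability).**

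1. Build the memo game for $\varphi$ (Theorem 2) and its strict version (Lemma 1).
2. Set $R_0:=\emptyset$ and compute $R_{n+1}:=R_n^+$ until $R_{n+1}=R_n$.
3. If $(s_{\mathit{in}},\emptyset)\in R_n$, return UNREALIZABLE. Otherwise, return the controller obtained from Lemma 3(2).

**Theorem 3 (Correctness of Algorithm 1).** *Algorithm 1 is correct, and its loop stops with $n\le|S|$, where $S$ is the state set of the strict game.*

*Proof.* The operator $R\mapsto R^+$ is monotone, so $R_0\subseteq R_1\subseteq\cdots$. From an $R_n$-trap, the environment can force an odd infinite round, infinitely many resets, or an outcome in $R_n$. By induction, it wins the strict game from every $R_n$. Once the sequence is stable, the system wins from all other pairs by Lemma 3(2). Correctness follows with Lemma 1 and Theorem 2.

For termination, let $(s_n,K_n)\in R_{n+1}\setminus R_n$ with $n\geq1$. Take an $R_n$-trap containing this pair and delete all tables that do not extend $K_n$. Since rounds only extend tables, the result is still an $R_n$-trap. It is not an $R_{n-1}$-trap. Hence, there is a pair $(s_{n-1},K_{n-1})\in R_n\setminus R_{n-1}$ with $K_{n-1}\supseteq K_n$. Repeating this yields pairs $(s_i,K_i)\in R_{i+1}\setminus R_i$ for $0\le i\le n$ with $K_0\supseteq\dots\supseteq K_n$.

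For $i<j$, we have $(s_i,K_i)\in R_j$, and thus $(s_i,K_j)\in R_j$ by heredity. Therefore $s_i\ne s_j$. All $n+1$ states are distinct, so $n<|S|$. ∎

The algorithm iterates an elementary operation an elementary number of times, which places the problem in Tower.

If we negate $\varphi$ and let the environment choose the updates, the same construction decides finitary satisfiability in the sense of [6] for single-cell formulas.

## 5 Hardness of Single-Cell Realizability

We describe specifications by *referees*. A referee is a deterministic finite automaton with a rejecting sink that reads, in each step, the predicate values and the chosen updates. TSL can express that a referee never rejects: An additional unobservable cell, updated with one constant per state, is required to announce the run. A referee *prescribes* an update by rejecting all others. It *gives up* by entering a non-rejecting sink.

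**Theorem 4 (Tower-Hardness).** *Single-cell realizability in $T_U$ is Tower-hard. This holds for safety formulas without inputs in which the observable cell is used with only one constant, one unary function, and one unary predicate.*

*Proof.* Satisfiability of monadic second-order logic on finite words is Tower-hard [20, 22], and hence so is validity. Treat letters and first-order variables as set variables and pass to prenex form. It is thus Tower-hard to decide whether a sentence $Q_1X_1\cdots Q_kX_k.\,\psi$ holds on $\{0,\dots,N-1\}$ for all $N\ge1$, where $\psi$ is given by a deterministic automaton over $\{0,1\}^k$.

Let $d_{n,j}:=f^{(k+1)n+j}(c)$ for $0\le j\le k$. The only predicate term is $p(x)$, and the updates of $x$ are $c$ and $f^m(x)$ for $m\le k+1$. The referee prescribes the following passes, each starting with a reset to $c$.

- Pass $0$ visits $d_{0,0},d_{1,0},\dots$ until $p$ holds. If it never does, the referee never rejects. Otherwise, let $d_{N-1,0}$ be the last term visited.
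- Pass $j$, for $1\le j\le k$, visits $d_{n,0}$ and $d_{n,j}$ for each $n<N$. It recognizes the last $n$ by $p(d_{n,0})$. Let $X_j:=\{n<N\mid p(d_{n,j})\}$. If $Q_j=\exists$, the controller announces a bit in an unobservable cell when it moves to $d_{n,j}$. The referee gives up if $p(d_{n,j})$ differs from this bit.
- A final pass visits all $d_{n,j}$ with $n<N$ and runs the automaton for $\psi$. The referee rejects if $\psi$ fails and gives up otherwise.

For $j\geq1$, no value $p(d_{n,j})$ is observed before pass $j$. Thus, the environment chooses $N$ and the universal sets, the controller chooses the existential sets, and they do so in the order of the prefix. The formula is realizable if, and only if, the sentence holds for all $N$. ∎

**Theorem 5 (Unbounded Memory).** *There is a single-cell safety formula that is realizable in $T_U$, but not by a finite-state controller.*

*Proof.* Apply the construction to the valid sentence $\forall X_1\exists X_2.\,X_1=X_2$. Given a controller with $m$ states, choose $N$ with $2^N>m$. Two different sets $X_1$ lead to the same controller state at the start of pass $2$. Let the environment follow the announcements. In pass $2$, the controller then sees only the end markers and its own bits. It announces the same $X_2$ in both cases, and one of the two executions is rejected. ∎

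## 6 Undecidable Extensions

Neither the number of cells nor the theory in Theorem 1 can be relaxed. The first claim below is due to [7], and the third is an instance of Minsky's encoding [16]. All three reductions are given in Appendix D.

**Theorem 6 (Undecidability).** *TSL realizability is undecidable (1) in $T_U$ with two observable cells, (2) in $T_E$ with one observable cell and no inputs, and (3) in $T_{\mathbb N}$ with one observable cell and one input.*

Intuitively, equality lets the referee glue the tree of terms into a grid. In Presburger arithmetic, an input supplies the quotients needed to run a counter machine on a single number.

## 7 Related Work

TSL and its LTL approximation were introduced by Finkbeiner, Klein, Piskac, and Santolucito [7]. The extension with theories and the single-cell fragment are due to Finkbeiner, Heim, and Passing [6]. Synthesis modulo theories has been approached by abstraction refinement [14], by syntax-guided synthesis [3], and by translation to infinite-state games [11]. These methods accept any number of cells and are necessarily incomplete.

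Decidable synthesis problems with data are known for LTL modulo theories without comparisons across time [18], for register automata [5], and for constraint LTL [2]. None of them allows iterating uninterpreted functions on a stored value.

For uninterpreted programs, verification [15] and synthesis [12] are decidable under *coherence*. Coherence forbids recomputing a term that has been discarded, as the controller in Example 1 does after every rewind. The contrast between one and two variables goes back to the theory of program schemes [13, 19]. These classical results analyze a given program, whereas we quantify over controllers that learn the interpretation as they run.

We adapt several known techniques. Lemma 1 uses the cycle-removal argument of Ehrenfeucht and Mycielski [4], and it resembles the reduction from parity to safety games in [1]. Passing a target set down the tree, as in Lemma 2, is familiar from pushdown games [23]. The encoding of terms by words is close to the factorization of one-variable terms in [21], including the separate treatment of small terms. To our knowledge, memo games and the trap lemma are new.

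## 8 Conclusion

We have shown that synthesis from TSL formulas with one observable cell is decidable modulo uninterpreted functions, and that it is Tower-complete. For formulas with observable cells, this is the only decidable combination of a bound on their number with one of the theories $T_U$, $T_E$, and $T_{\mathbb N}$. The algorithm is a theoretical decision procedure and has not been implemented. Its controllers may need unbounded memory. Whether the existence of a *finite-state* controller is decidable for single-cell formulas remains open.

## A Translating a TSL Formula into a Memo Game (Proof of Theorem 2)

Let $x$ be the observable cell, adding a dummy cell if there is none. Let $M\ge1$ bound the heights of the predicate terms and of the update terms of $x$. These terms contain no variables other than $x$ and the inputs.

Introduce new constants $x_0$ and $i_n$ for every input $i$ and step $n$. Let $\rho[e,n]$ be the result of replacing $x$ by $e$ and every input $i$ by $i_n$ in $\rho$. Update terms $\tau_0,\tau_1,\dots$ for $x$ determine the ground terms $e_0:=x_0$ and $e_{n+1}:=\tau_n[e_n,n]$. In step $n$, the predicate term $\alpha$ denotes the *atom* $\alpha[e_n,n]$.

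A sequence of predicate values and updates is *consistent* if equal atoms receive equal values. Every execution yields a consistent sequence. Conversely, every consistent sequence arises in a model whose values are the ground terms. It thus suffices to build a game in which the environment can give exactly the consistent answers.

A ground term is *pure* if it contains no $i_n$. A pure term is *small* if its height is at most $M$, and *large* otherwise. The *status* of $e_n$ is $e_n$ itself if it is small, and otherwise "large" or "impure". The status of $e_{n+1}$ is determined by $\tau_n$ and the status of $e_n$. We use the following fact.

> (∗) If $e_n$ is not small, then $\rho\mapsto\rho[e_n,n]$ is injective on terms whose variable-free subterms have height at most $M$.

Indeed, $e_n$ occurs in $\rho[e_n,n]$ only at the positions of $x$. A subterm of $\rho$ that properly contains $x$ yields a higher term. One that contains an input yields a term with some $i_n$, which does not occur in $e_n$. A variable-free one yields a small term.

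### A.1 Pure Atoms

We encode pure terms and atoms by words. If $e$ has height at most $M$, then $\mathrm{code}(e)$ is the single letter $e$. Otherwise, let $h$ be its height and define its *spine* as follows: $e^{(h)}:=e$, and $e^{(j-1)}$ is the leftmost argument of $e^{(j)}$ of height $j-1$. For $j>M+1$, let the letter $\ell_j$ be $e^{(j)}$ with every maximal occurrence of a term $e^{(k)}$, $M<k<j$, replaced by a variable $y_{j-k}$. Put

$$\mathrm{code}(e):=e^{(M+1)}\,\ell_{M+2}\cdots\ell_h.$$

The spine can be rebuilt from the code, so the encoding is injective.

Let $e$ be large, and let $\rho$ be an input-free term of height at most $M$ that contains $x$. Write $\rho[e]$ for its instance. Then

$$\mathrm{code}(\rho[e])=\mathrm{code}(e)\,u_\rho,$$

where $|u_\rho|\le M$ and $u_\rho$ does not depend on $e$. To see this, note that the instance of a subterm containing $x$ is higher than every variable-free subterm. Hence, the spine of $\rho[e]$ follows a path of $\rho$ that is independent of $e$, reaches $x$, and continues as the spine of $e$. In the new letters, the replaced occurrences are instances of subterms of $\rho$ that contain $x$. By (∗), which of them are spine terms is independent of $e$ as well.

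Let $\Gamma$ consist of the letters in the words $u_\rho$ for the terms $\rho$ of $\varphi$ and in the codes of pure terms and atoms of height at most $2M$. Put $D:=M$. The game stores the status of $e_n$. It keeps the pointer at $\varepsilon$ if $e_n$ is small and at $\mathrm{code}(e_n)$ if $e_n$ is large:

- If $e_{n+1}$ is small, it resets.
- If $e_{n+1}$ is large and $e_n$ is small, it pushes $\mathrm{code}(e_{n+1})$.
- If both are large, it pushes $u_{\tau_n}$.
- If $e_{n+1}$ is impure, it leaves the pointer alone. The next pure value is necessarily small.

The value of a pure atom is the table entry at its code. If $e_n$ is small, this code has length at most $M$ and is read from the root. If $e_n$ is large and $\alpha$ contains $x$, the game reads $u_\alpha$. Variable-free predicate terms are read in step $0$ and stored in the state.

### A.2 Impure Atoms

Suppose that an impure atom $\alpha[e_n,n]$ equals $\alpha'[e_m,m]$ with $n<m$. The atom contains no input of a step after $n$. Hence, $\alpha'$ contains $x$ and no input, and $e_m$ is impure. For the same reason, each of $\tau_{n+1},\dots,\tau_{m-1}$ contains $x$ and no input, and $\tau_n$ contains a variable.

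At most $M$ of the terms $\tau_{n+1},\dots,\tau_{m-1}$ differ from $x$. If $\tau_n$ contains an input $i$, then each of them moves $i_n$ deeper, whereas $i_n$ occurs in $\alpha[e_n,n]$ only at depth at most $M$. If $\tau_n$ contains $x$, then each of them increases the height, whereas the height of $\alpha[e_n,n]$ exceeds that of $e_n$ by at most $M$.

Choose $n<m$ maximal for the given atom. If $\tau_n=x$, then $e_m$ contains no input of step $n$. So $\alpha$ is input-free and the atom is observed again in step $n+1$, which forces $n=m-1$. Thus, $n$ is either the previous step or one of the last $M+1$ steps with $\tau_n\neq x$.

For these steps, the game stores the status, the predicate values, and the update. This suffices to decide whether the atoms are equal. Check the necessary conditions above, let $\gamma$ be the composition of $\tau_n,\dots,\tau_{m-1}$, and compare $\alpha$ with the result of substituting $\gamma$ for $x$ in $\alpha'$. If $e_n$ is small, substitute it first. Otherwise, the syntactic comparison is exact by (∗). Two atoms of the same step are compared in the same way, with $\gamma=x$.

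### A.3 The Game

One step of the execution is simulated as follows. First, the predicate terms are evaluated in turn. Pure atoms are handled as in A.1. An impure atom that has occurred before keeps its value, and the environment chooses the value of a new one. Next, the system chooses the updates of all cells. Finally, the game moves the pointer and advances a deterministic parity automaton for $\varphi$, read as an LTL formula. One state per step carries the priority of the automaton, and all others have priority $0$.

The plays correspond exactly to the consistent sequences, and the history of a play can be computed from the predicate values and updates. Hence, winning strategies and realizing controllers translate into each other. All components have elementary size. ∎

## B Rounds of Memo Games

### B.1 Reduction to Strict Games (Proof of Lemma 1)

A *cycle* is a nonempty sequence of consecutive rounds that ends in the state in which it began. It is *even* if its largest priority is even. The game $\mathcal G'$ simulates $\mathcal G$. It stores all pairs $(s,k)$ such that some round so far began in $s$ and the largest priority since then is $k$. When a reset completes an even cycle, $\mathcal G'$ enters a sink with an even priority and no resets.

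Suppose that the environment wins the strict game $\mathcal G'$. Its strategy never permits an even cycle. An even play with infinitely many resets contains an even cycle, so this strategy also wins $\mathcal G$.

Suppose that the system wins the strict game $\mathcal G'$ with a strategy $\sigma$. In $\mathcal G$, it maintains a virtual history of $\mathcal G'$ that follows $\sigma$ and has the same state of $\mathcal G$ and the same pointer. The virtual table is contained in the real one. When an entry is read that is undefined in the virtual table, its real value is treated as the choice of the environment. When an even cycle is completed, the system deletes it from the virtual history. This preserves the invariant.

If the real play has finitely many resets, then its last round ends a play that follows $\sigma$, so it is even. Otherwise, consider the number of completed virtual rounds at the start of each real round. It cannot tend to infinity, since the virtual histories would then converge to a $\sigma$-play with infinitely many resets. Let $k$ be the least value that it takes infinitely often. From some point on, all rounds played between two consecutive returns to $k$ are deleted as parts of even cycles. The largest priority between these returns is therefore even, and so is the play. ∎

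### B.2 Solving a Single Round (Proof of Lemma 2)

A *window* is a table with domain contained in $\Gamma^{\le D}$. Let $\mathrm{win}(N)$ be the restriction of $N$ to $\Gamma^{\le D}$. For a window $w$, let $N\oplus w$ be $N$ completed by the entries of $w$ wherever $N$ is undefined. Fix a finite congruence for $X$, and let $g$ range over the finitely many sets of outcomes that it saturates.

A round from $(s,N\oplus w)$ with target $g$ is a parity game on tuples $(s,N,w,g)$:

- A read of an undefined entry extends $w$.
- A reset ends the game. The winner is determined by $g$ and the class of $N\oplus w$.
- An instruction $\mathsf{push}(a,s')$ leads to $(s',N|a,w|a,g')$. Here, $g'$ contains the outcomes in the subtree $a$ that give an outcome in $g$ when they are combined with the rest of $N\oplus w$.

The set $g'$ is again saturated. It depends only on $g$, the root entry, and the classes of the other children. Since $N$ has finitely many distinct subtables, only finitely many tuples are reachable. This gives determinacy and computable strategies.

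Let the *profile* of $N$ consist of $\mathrm{win}(N)$, the classes of all $N\oplus w$, and the set of triples $(s,w,g)$ such that the environment wins from $(s,N,w,g)$. The profile of $\emptyset$ is computed by solving a finite parity game. The profile of $\beta(N_a)_a$ is determined by $\beta$ and the profiles of the $N_a$. This is immediate for the first two components. For the third, solve the game up to the first push and look up the winner in the profile of the child. Thus, profiles define a congruence of elementary index for $\mathrm{Sec}(X)$.

Finally, let $X$ be hereditary, $(s,K')\in\mathrm{Sec}(X)$, and $K\subseteq K'$. From $(s,K)$, the environment plays as if the table were $K'$ and answers reads accordingly. The real table remains contained in the imagined one, so it secures $X$. ∎

## C Computing Traps (Proof of Lemma 3)

Fix a regular hereditary set $R$ of outcomes.

### C.1 Goals and Types

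Let $K[v\leftarrow N]$ be $K$ with its subtable at $v$ replaced by $N$. The *goal* at $v$ in $K$ is

$$R/(K,v):=\{(s,N)\mid (s,K[v\leftarrow N])\in R\}.$$

There are finitely many goals. They are regular and hereditary, and $R/(K,v)$ can only shrink when $K$ grows. Until the next reset, a play from $(s,v,K)$ accesses only $K|v$. We call $(s,v,K)$ *lost* if $(s,K|v)\in\mathrm{Sec}(R/(K,v))$, i.e., if the environment can secure $R$ from there.

Let $\mathcal F$ be the finite family of the sets

$$\{N\mid(s,N)\in g\},\qquad\{N\mid(s,N)\in\mathrm{Sec}(g)\},\qquad\{N\mid \mathrm{win}(N)\subseteq w\},$$

for all states $s$, goals $g$, and windows $w$. They are regular and hereditary by Lemma 2. Write $N\preceq N'$ if, for all $K$, $v$, and $L\in\mathcal F$,

$$K[v\leftarrow N']\in L\ \Longrightarrow\ K[v\leftarrow N]\in L.$$

The equivalence classes of this preorder are called *types*. There are finitely many, and they are computable from the product of the automata for $\mathcal F$. The definition gives the following facts:

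- $N\subseteq N'$ implies $N\preceq N'$.
- The operations $\beta(\cdot)$ are monotone with respect to $\preceq$.
- The type of a table determines its window.
- If $N\preceq N'$ and $(s,N')$ lies in a goal $g$ or in $\mathrm{Sec}(g)$, then so does $(s,N)$.

We may therefore write $\beta(t_a)_a$, $\mathrm{win}(t)$, and $(s,t)\in\mathrm{Sec}(g)$ for types $t,t_a$.

### C.2 Contracts

For a window $w$ and a set $Y\subseteq S$, the *local game* $L(w,Y)$ is the following finite parity game on $S$. Reads are answered by $w$. The environment wins on reaching $Y$. The system wins on reaching a state outside $Y$ that pushes, resets, or reads an entry undefined in $w$. Infinite plays are decided by parity.

Fix $W\subseteq S$. A *contract* is a triple $c=(P,t,g)$ of a set of states, a type, and a goal. For contracts $c_a=(P_a,t_a,g_a)$, we have a *rule* $c\to\beta(c_a)_{a\in\Gamma}$ if the following conditions hold.

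- **(C1)** $t=\beta(t_a)_a$.
- **(C2)** For each $a$, the goal $g_a$ consists of the pairs $(s,N)$ that give an outcome in $g$ when $N$ is placed at child $a$, below the root entry $\beta$ and beside tables of the types $t_b$, $b\ne a$.
- **(C3)** The environment wins $L(\mathrm{win}(t),Y)$ from every state in $P$. Here, $Y$ consists of the states $s$ with $(s,t)\in\mathrm{Sec}(g)$, the states with an instruction $\mathsf{push}(a,s')$ where $s'\in P_a$, and the states with an instruction $\mathsf{reset}(s')$ where $s'\in W$.

Let $\mathcal C$ be a set of contracts. The *$\mathcal C$-plans* for $c=(P,t,g)\in\mathcal C$ are defined inductively. The table $\mathrm{win}(t)$ is a plan for $c$. If $c\to\beta(c_a)_a$ is a rule, and each $N_a$ is a plan for $c_a\in\mathcal C$, then $\beta(N_a)_a$ is a plan for $c$. Put

$$X_W(\mathcal C,c):=g\ \cup\ \big(W\times\{N\mid N\text{ is contained in a }\mathcal C\text{-plan for }c\}\big).$$

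This set is hereditary. It is also regular, by the subset construction. Indeed, $N=\beta(N_a)_a$ is contained in a plan for $c$ if, and only if, either $N\subseteq\mathrm{win}(t)$, or there is a rule $c\to\beta'(c_a)_a$ with $\beta\in\{\beta',\bot\}$ such that each $N_a$ is contained in a plan for $c_a$.

We call $\mathcal C$ *viable* if

$$(s,\mathrm{win}(t))\in\mathrm{Sec}(X_W(\mathcal C,c))\qquad\text{for all }c=(P,t,g)\in\mathcal C\text{ and }s\in P.$$

Since $X_W(\mathcal C,c)$ is monotone in $\mathcal C$, there is a largest viable set $\mathcal C_W$. We compute it by starting from all contracts and repeatedly deleting those that violate the condition, using Lemma 2.

Let $\mathcal K_W$ be the set of tables contained in a $\mathcal C_W$-plan for some contract of the form $(W,t,R)$. It is regular, hereditary, and computable in elementary time.

**Lemma 4.** *$W\times\mathcal K_W$ is an $R$-trap.*

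*Proof.* We show by induction that every $\mathcal C_W$-plan $N$ for $c=(P,t,g)$ satisfies

1. $N\preceq t$ and $\mathrm{win}(N)=\mathrm{win}(t)$, and
2. $(s,N)\in\mathrm{Sec}(X_W(\mathcal C_W,c))$ for all $s\in P$.

The lemma follows by applying this to the contracts $(W,t,R)$ and using heredity.

For $N=\mathrm{win}(t)$, the first claim holds because $N$ is contained in every table of type $t$. The second claim is viability.

Let $N=\beta(N_a)_a$ be built with a rule $c\to\beta(c_a)_a$. The first claim follows from (C1) and the induction hypothesis. For the second, the environment follows its strategy from (C3). The table does not change while it does so. If the local play is infinite, it is odd. Otherwise, it reaches a state $s\in Y$, and there are three cases.

- If $(s,t)\in\mathrm{Sec}(g)$, then $(s,N)\in\mathrm{Sec}(g)$ because $N\preceq t$. The environment secures $g$.
- If $s$ resets to $s'\in W$, then the outcome is $(s',N)$, and $N$ is a plan for $c$.
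- If $s$ pushes $a$ and moves to a state in $P_a$, the environment secures $X_W(\mathcal C_W,c_a)$ in the subtree by induction. An outcome in $g_a$ gives an outcome in $g$, by (C2) and since $N_b\preceq t_b$ for $b\ne a$. Any other outcome has its state in $W$ and its subtable contained in a plan for $c_a$. By the same rule, the whole table is then contained in a plan for $c$. ∎

### C.3 The Probing Strategy

We now define one system strategy for any sequence of rounds that start in configurations that are not lost.

In a configuration that is not lost, Lemma 2 provides a *default strategy*. It forces the round to be infinite and even, or to end outside $R$. The system begins every round in *free mode*. An *arrival* $(v,s)$ occurs when, in free mode, the pointer enters $v$ in state $s$, either by a push or at the start of a round.

The system counts the arrivals for each pair $(v,s)$ across all rounds. At the first one, it finishes the round with the default strategy. At the later ones, it cycles through the following finite list of *probes*. Let $K$ be the current table.

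- **Local probes**, one for each $Y\subseteq S$. Let $Y'$ be $Y$ together with all states $s'$ such that $(s',v,K)$ is lost. If the system wins $L(\mathrm{win}(K|v),Y')$ from $s$, it follows a winning strategy. If this ends at a push, the system stays in free mode. If it ends at a reset or at a read of an undefined entry, the system switches to the default strategy.
- **Global probes**, one for each $W$, each set $\mathcal C$ of contracts, and each $c\in\mathcal C$. If $(s,K|v)\notin\mathrm{Sec}\big(X_W(\mathcal C,c)\cup R/(K,v)\big)$, the system follows the strategy from Lemma 2 for this set until the round ends.

If the condition of the current probe fails, the system finishes the round with the default strategy.

This strategy is computable. In free mode, the table does not change and no lost configuration is entered. Each round contains only finitely many local probes, since only finitely many nodes have had an arrival in earlier rounds. Consequently, *every round is infinite and even, or ends outside $R$.*

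A *campaign* is an infinite sequence of stages with tables $K_0\subseteq K_1\subseteq\cdots$. In stage $n$, either nothing happens and $K_{n+1}=K_n$, or a finite round is played with the probing strategy. Such a round starts in a configuration $(s,\varepsilon,K_n)$ that is not lost and ends with the table $K_{n+1}$.

**Lemma 5.** *Consider a campaign. Let $W$ consist of the states that start infinitely many rounds and the states $s$ such that $(s,\varepsilon,K_n)$ is lost for all $n$. If all but finitely many rounds end in a state of $W$, then $K_n\in\mathcal K_W$ for all $n$.*

*Proof.* Fix a node $v$. The entry $K_n(v)$, the type of $K_n|v$, and the goal $R/(K_n,v)$ are monotone in $n$ and range over finite sets. They are therefore eventually constant, with limits $\beta(v)$, $t(v)$, and $g(v)$.

Let $P(v)$ consist of the states $s$ such that there are infinitely many arrivals $(v,s)$ or $(s,t(v))\in\mathrm{Sec}(g(v))$. Put $c(v):=(P(v),t(v),g(v))$, and let $\mathcal C$ be the set of these contracts. By heredity, a configuration that is lost at a late stage is lost at all earlier ones. Hence, $c(\varepsilon)=(W,t(\varepsilon),R)$.

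*Step 1: For every $v$, we have a rule $c(v)\to\beta(v)(c(va))_a$.* Conditions (C1) and (C2) hold because they hold for $K_n$ at a stage where $v$ and its children have stabilized.

Let $Y$ be as in (C3), and let $s\in P(v)$. If $(s,t(v))\in\mathrm{Sec}(g(v))$, then $s\in Y$ and there is nothing to show. Otherwise, there are infinitely many arrivals $(v,s)$. Suppose that the system wins $L(\mathrm{win}(t(v)),Y)$ from $s$. At late stages, the window at $v$ is $\mathrm{win}(t(v))$ and all states that are lost at $v$ belong to $Y$. Hence, the local probe for $Y$ is executed infinitely often. Since all rounds are finite, it ends infinitely often in the same state outside $Y$. Consider the instruction of this state.

- If it is $\mathsf{push}(a,s')$, there are infinitely many arrivals $(va,s')$. Then $s'\in P(va)$, so the state is in $Y$.
- If it is $\mathsf{reset}(s')$, infinitely many rounds end in $s'$. Then $s'\in W$, so the state is in $Y$.
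- If it reads an undefined entry, the window at $v$ grows after it has stabilized.

Each case is a contradiction, so (C3) holds.

*Step 2: For all $n$ and $v$, the table $K_n|v$ is contained in a $\mathcal C$-plan for $c(v)$.* We use induction on the height of $K_n|v$. The empty table is contained in $\mathrm{win}(t(v))$. Otherwise, apply the rule from Step 1 to plans for the children. The entry $K_n(v)$ is either undefined or equal to $\beta(v)$.

*Step 3: $\mathcal C$ is viable.* Let $s\in P(v)$ and $X:=X_W(\mathcal C,c(v))$. We claim that $(s,K_n|v)\in\mathrm{Sec}(X)$ for some stage $n$ at which $v$ has stabilized. If $(s,t(v))\in\mathrm{Sec}(g(v))$, this follows from $g(v)\subseteq X$.

Otherwise, the global probe for $(W,\mathcal C,c(v))$ is tried at infinitely many arrivals $(v,s)$. Take one at a stage $n$ at which $v$ has stabilized and the round ends in a state $s'\in W$. By Step 2, $(s',K_{n+1}|v)\in X$. Had the probe been executed, it would have prevented this outcome. Its condition must thus have failed. Since $R/(K_n,v)=g(v)\subseteq X$, this proves the claim.

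As $\mathrm{win}(t(v))\subseteq K_n|v$, heredity gives $(s,\mathrm{win}(t(v)))\in\mathrm{Sec}(X)$. Hence, $\mathcal C$ is viable.

It follows that $\mathcal C\subseteq\mathcal C_W$. Step 2 for $v=\varepsilon$ now yields $K_n\in\mathcal K_W$. ∎

### C.4 Completing the Proof

For part (1) of Lemma 3, we show

$$R^+=\bigcup_{W\subseteq S}W\times\mathcal K_W.$$

The inclusion from right to left is Lemma 4. For the converse, let $W_0\times\mathcal K$ be an $R$-trap with $W_0\neq\emptyset$, and let $K_0\in\mathcal K$. We build a campaign by cycling through the states $s\in W_0$. If $(s,\varepsilon,K_n)$ is lost, we skip the stage. Otherwise, we let the probing strategy play against a strategy that secures $R\cup(W_0\times\mathcal K)$.

The two strategies together exclude infinite rounds and outcomes in $R$. Hence, every round ends in $W_0\times\mathcal K$, and the campaign can be continued. Each $s\in W_0$ starts infinitely many rounds or is lost at infinitely many stages. In the latter case, it is lost at all stages by heredity. Thus, $W_0$ is contained in the set $W$ of Lemma 5, and that lemma gives $W_0\times\{K_0\}\subseteq W\times\mathcal K_W$.

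For part (2), assume $R^+\subseteq R$. Every pair in $\mathrm{Sec}(R)$ forms an $R$-trap by itself, so $\mathrm{Sec}(R)\subseteq R$. A pair outside $R$ is therefore not lost. Starting from such a pair, the system can use the probing strategy in every round, and all outcomes stay outside $R$.

Suppose that a play has infinitely many resets. It is then a campaign in which the final state of each round starts the next one. All but finitely many of these states lie in the set $W$ of Lemma 5. By Lemmas 4 and 5, late outcomes lie in $W\times\mathcal K_W\subseteq R^+\subseteq R$, a contradiction. Hence, the play has a last round. This round is infinite and even, so the system wins strictly. ∎

## D Undecidable Extensions (Proof of Theorem 6)

**(1) Two cells.** We use a variant of the reduction in [7] from Post's correspondence problem. Treat letters as unary functions. Two cells $y,z$ are set to a constant. In every later step, the controller chooses a pair of words and applies one to $y$ and the other to $z$. The formula requires that $p(y,z)\leftrightarrow p(y,y)$ holds at some point after at least one pair. A solution of the instance gives a realizing controller. If there is none, every controller fails in the term model in which $p$ is equality.

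**(2) Equality.** The following problem is undecidable [9]: Given tiles, horizontal and vertical compatibility relations, and sets *Left*, *Right*, *Bottom*, and *Top* of tiles, can some rectangle be tiled with its four sides in these sets? By adding flags to the tiles, we may assume that *Right* and *Top* tiles occur exactly in the last column and the top row. We may also assume that vertically compatible tiles agree on *Right* and that horizontally compatible tiles agree on *Top*.

Use one unary predicate per tile and unary functions $r,u,h$. The referee first prescribes $[\![x\leftarrowtail c]\!]$, which starts the first row. In each later step, it gives up unless the following conditions hold, where $\theta$ is the tile of $x$.

- Each of $x$, $r(x)$, and $u(x)$ has exactly one tile.
- In the first row, $\theta\in\mathit{Bottom}$.
- At the start of a row, $\theta\in\mathit{Left}$ and $h(x)=u(x)$.
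- If $\theta\notin\mathit{Top}$, then $\theta$ is vertically compatible with the tile of $u(x)$.
- If $\theta\notin\mathit{Right}$, then $\theta$ is horizontally compatible with the tile of $r(x)$, and both $u(r(x))=r(u(x))$ and $h(r(x))=h(x)$ hold.

If $\theta\notin\mathit{Right}$, the referee prescribes $[\![x\leftarrowtail r(x)]\!]$. If $\theta\in\mathit{Right}\setminus\mathit{Top}$, it prescribes $[\![x\leftarrowtail h(x)]\!]$ and starts a new row. If $\theta\in\mathit{Right}\cap\mathit{Top}$, it rejects.

A tiling yields a model on $\mathbb N^2$, with $r$ moving right, $u$ moving up, and $h(i,j)=(0,j+1)$, in which every controller is rejected. Conversely, suppose that the controller following the prescriptions is rejected in some model. By the equations, each row after the first consists of the $u$-images of the previous row. The rows have equal length because vertically compatible tiles agree on *Right*. They therefore form a tiling. Hence, the formula is realizable if, and only if, there is no tiling.

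**(3) Presburger arithmetic.** Encode the counters $a,b$ of a two-counter machine as $2^a3^b$ in $x$ [16], starting with $[\![x\leftarrowtail 1]\!]$. A machine step depends only on the control state and on $k=x\bmod 6$. It multiplies $x$ by some $\lambda\in\{1,2,3,\frac12,\frac13\}$ for which $\lambda k$ is an integer.

The referee stores the control state and uses an input $i$. It gives up unless $x=6i+k$ holds for some $0\le k<6$. Otherwise, it prescribes $[\![x\leftarrowtail(6\lambda)i+\lambda k]\!]$. All these terms can be written with $0$, $1$, and $+$. The referee rejects when the machine halts. The environment can always supply the correct quotient, so the formula is realizable if, and only if, the machine does not halt. ∎
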